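\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{guessB}{Conjecture B}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Products of polynomials on Hermitian symmetric spaces]
{Products of polynomials on Hermitian symmetric spaces\\ and sums of squares}
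\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=\bigoplus S_\lambda$ be the decomposition into irreducible $K$-modules
of the polynomial ring attached to a Hermitian symmetric space. Which $S_\nu$
lie in $S_\lambda\cdot S_\mu$? Graham and Hunziker proved that, if Stanley's
positivity conjecture for Jack polynomials holds, the answer is given by the
Littlewood-Richardson rule. We give a short proof of their theorem, based on
Schur's lemma and one computation with the Casimir operator. It treats all cases
at once and needs neither spherical functions nor a reduction to tube type. In a
separate final section we show that the conclusion also holds without Stanley's
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G_\RR/K_\RR$ be an irreducible non-compact Hermitian symmetric space of rank
$r$. Write $\fg=\fk\oplus\fp^+\oplus\fp^-$ for the complexified Lie algebra of
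$G_\RR$, and $K$ for the complexification of $K_\RR$. By a theorem of Schmid
\cite{Schmid}, the ring $S=\CC[\fp^+]$ is a direct sum of pairwise non-isomorphic
irreducible $K$-modules $S_\lambda$, indexed by the set $\Lambda$ of partitions
with at most $r$ parts. The span $S_\lambda\cdot S_\mu$ of all products from
$S_\lambda$ and $S_\mu$ is a submodule, and one would like to know its
constituents. Graham and Hunziker \cite{GH}, following Ruitenburg
\cite{Ruitenburg} in the tube case, proposed an answer in terms of the
Littlewood-Richardson coefficients $c^\nu_{\lambda\mu}$. We keep their name for it.

\begin{guessB}
Let $\lambda,\mu,\nu\in\Lambda$. Then $S_\nu\subseteq S_\lambda\cdot S_\mu$ if and
only if $c^\nu_{\lambda\mu}\neq0$.
\end{guessB}

The spaces in question are listed in Table~\ref{T:cases}, together with a root
multiplicity $m$ that is defined in \ref{SS:roots}. (When $r=1$ the value of $m$
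plays no role.)

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$G_\RR$ & $\fp^+$ & $r$ & $m$\\
\hline
$SU(p,q)$ & $p\times q$ matrices & $\min\{p,q\}$ & $2$\\
$Sp(n,\RR)$ & symmetric $n\times n$ matrices & $n$ & $1$\\
$SO^*(2n)$ & skew-symmetric $n\times n$ matrices & $\lfloor n/2\rfloor$ & $4$\\
$SO_0(n,2)$, $n\geq3$ & $\CC^n$ & $2$ & $n-2$\\
$E\,I\!I\!I$ & $\CC^{16}$ & $2$ & $6$\\
$E\,V\!I\!I$ & $\CC^{27}$ & $3$ & $8$\\
\hline
\end{tabular}
\end{center}
\vspace{.5pc}
\caption{Ranks and root multiplicities}\label{T:cases}
\end{table}

\subsection{}\label{SS:statement}
Let $P^{(\alpha)}_\lambda$ be the monic Jack symmetric functions, and define
$f^\nu_{\lambda\mu}(\alpha)$ by
\[
P^{(\alpha)}_\lambda P^{(\alpha)}_\mu=\sum_\nu f^\nu_{\lambda\mu}(\alpha)\,P^{(\alpha)}_\nu .
\]
At $\alpha=1$ these are the Schur functions, so
$f^\nu_{\lambda\mu}(1)=c^\nu_{\lambda\mu}$. Put $h_\lambda=\prod(\alpha a+l+1)$ and
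$h'_\lambda=\prod(\alpha a+l+\alpha)$, where the products run over the boxes of
$\lambda$, and $a,l$ are the arm and leg lengths. \emph{Stanley's conjecture}
\cite[Conjecture~8.3]{Stanley} says that $h_\lambda h_\mu h'_\nu f^\nu_{\lambda\mu}$
is a polynomial in $\alpha$ with non-negative integer coefficients. Our purpose is
to give a short proof of the main theorem of \cite{GH}.

\begin{thmone}[Graham-Hunziker]
For every space in Table~\ref{T:cases} and all $\lambda,\mu,\nu\in\Lambda$,
\begin{equation}\label{E:criterion}
S_\nu\subseteq S_\lambda\cdot S_\mu\quad\text{if and only if}\quad
f^\nu_{\lambda\mu}(2/m)\neq0 .
\end{equation}
Consequently, Stanley's conjecture implies Conjecture~B for all Hermitian symmetric
spaces.
\end{thmone}

The proof in \cite{GH} first reduces to tube type by means of generalized Verma
modules. It then embeds $S$ in the coordinate ring of a symmetric variety $K/M$,
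passes to a covering group, and applies Ruitenburg's theorem on products of
spherical functions. These functions are matched with Jack polynomials using the
Cartan-Helgason theorem, Richardson's restriction theorem, Harish-Chandra's
recursion and an integration formula. The later account of Bravi and Gandini
\cite[\S\S2--3]{BG} for symmetric varieties also goes through spherical functions.

We use none of these tools. We stay on $\fp^+$ and consider
$\Phi_\lambda=\sum|f|^2$, where $f$ runs over an orthonormal basis of $S_\lambda$.
Schur's lemma shows that $\Phi_\nu$ occurs in $\Phi_\lambda\Phi_\mu$ exactly when
$S_\nu\subseteq S_\lambda\cdot S_\mu$. The Casimir operator shows that on diagonal
elements $\Phi_\lambda$ is a Jack polynomial. These two steps are the whole proof.
They are carried out in Section~\ref{S:proof}, from the classical facts recalled in
Section~\ref{S:prelim}.

Section~\ref{S:unconditional} is a supplement, and is not needed for Theorem~1.
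There we combine \eqref{E:criterion} with two positivity arguments and the
saturation theorem of Knutson and Tao to remove the hypothesis altogether.

\begin{thmtwo}
Conjecture~B holds for all Hermitian symmetric spaces.
\end{thmtwo}

\subsection{Acknowledgements.}
The overall plan, namely to compare $\alpha=2/m$ with $\alpha=1$, is that of
\cite{GH}. The function $\Phi_\lambda$ is the restriction to the diagonal of the
reproducing kernel studied by Faraut and Kor\'anyi \cite{FK1}. The statement of
Proposition~\ref{SS:jack} is known, through their expression of this kernel in terms
of spherical functions. What we offer is a direct proof, modelled on Freudenthal's
use of the Casimir operator and on James's differential equation for zonal
polynomials \cite{James}. Lemma~\ref{SS:product} is an equivariant form of
Aronszajn's theorem on products of kernels \cite{Aronszajn}, and it takes the place
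of Ruitenburg's theorem.

Theorem~2 is proved in \cite{GH} for $SU(p,q)$ and for $r\leq2$. We have not found
the other cases in the literature. The use of saturation in \ref{SS:skew} is taken
from \cite[\S6]{GH}. The determinant used there is a semi-invariant of the kind
appearing in \cite{DW}, and Lemma~\ref{SS:wick} was suggested by Gurvits's Gaussian
formula for the quantum permanent \cite{Gurvits}. Proofs of a different conjecture of
Stanley, which concerns the case $c^\nu_{\lambda\mu}=1$, have recently been announced
by Mickler and by Safonkin (see \cite{Safonkin}). We do not use them.

\section{Strongly orthogonal roots and Jack polynomials}\label{S:prelim}

\subsection{}\label{SS:roots}
Let $\fh\subseteq\fk$ be the Cartan subalgebra given by a maximal torus of $K_\RR$.
Choose positive roots $\Delta_c^+\cup\Delta_n^+$, where $\Delta_c$ consists of the
roots of $\fk$ and $\Delta_n^+$ of the roots of $\fp^+$. Scale the Killing form
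$(\ ,\ )$ so that $(\beta,\beta)=2$ for long roots, and define $H_\beta\in\fh$ by
$\xi(H_\beta)=(\xi,\beta)$ for $\xi\in\fh^*$. Let $X\mapsto-X^*$ be conjugation with
respect to the compact form $\fk_\RR+i\fp_\RR$. Then $\ip XY=(X,Y^*)$ is an inner
product on $\fg$ for which $\operatorname{ad}X^*$ is adjoint to $\operatorname{ad}X$.
Choose unit root vectors $E_\beta$ with $E_\beta^*=E_{-\beta}$, so that
$[E_\beta,E_{-\beta}]=H_\beta$.

Let $\gamma_1>\dots>\gamma_r$ be Harish-Chandra's strongly orthogonal roots in
$\Delta_n^+$, starting from the highest root. Put
\[
e_i=E_{\gamma_i},\qquad z_t=\sum t_ie_i\quad(t\in\RR^r),\qquad
\tilde\kappa=\sum\kappa_i\gamma_i\quad(\kappa\in\ZZ^r).
\]
We say that a root \emph{lies over} its orthogonal projection to the span of the
$\gamma_i$. We need three standard facts.

\begin{itemize}
\item[(a)] (Moore \cite{Moore}.) The $\gamma_i$ are long. Each root in $\Delta_c^+$
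lies over $0$, over some $\frac12\gamma_i$, or over some $\frac12(\gamma_i-\gamma_j)$
with $i<j$. The number $b\geq0$ of these roots over $\frac12\gamma_i$ and the number
$m>0$ over $\frac12(\gamma_i-\gamma_j)$ do not depend on the indices.
\item[(b)] (Polar decomposition \cite[Ch.~V \S6, Ch.~VIII \S7]{Helgason},
\cite{Moore}.) Every $K_\RR$-orbit in $\fp^+$ contains a point $z_t$, and permuting
the $t_i$ does not change the orbit.
\item[(c)] (Schmid's labelling \cite{Schmid}.) The module $S_\lambda$ has lowest
weight $-\tilde\lambda$ and consists of homogeneous polynomials of degree $|\lambda|$.
\end{itemize}

\subsection{}\label{SS:defjack}
Fix $\alpha>0$ and work in $r$ variables $x_1,\dots,x_r$. Then $P^{(\alpha)}_\lambda$
vanishes for $\lambda\notin\Lambda$. For $\lambda\in\Lambda$ it is the monomial
symmetric polynomial of $\lambda$ plus a combination of those of partitions
$\kappa<\lambda$, where $<$ is the dominance order. With
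$D_i=x_i\,\partial/\partial x_i$, put
\[
L=\sum_iD_i^2+\frac1\alpha\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(D_i-D_j),\qquad
\eps_\kappa=\sum_i\kappa_i^2+\frac1\alpha\sum_{i<j}(\kappa_i-\kappa_j).
\]
Then $LP^{(\alpha)}_\lambda=\eps_\lambda P^{(\alpha)}_\lambda$. This is
\cite[Theorem~3.1]{Stanley}, where the operator differs from $\frac\alpha2L$ by a
multiple of $\sum D_i$. Both sums in $\eps_\kappa$ decrease when a box of a partition
moves to a lower row, so
\begin{equation}\label{E:strict}
\eps_\kappa<\eps_\lambda\quad\text{for partitions }\kappa<\lambda .
\end{equation}

\section{Sums of squares and the Casimir operator}\label{S:proof}

\subsection{}\label{SS:product}
Give each $S_\lambda$ a $K_\RR$-invariant inner product. For $z\in\fp^+$, let
$v_\lambda(z)\in S_\lambda^*$ be evaluation at $z$. The map
$v_\lambda:\fp^+\to S_\lambda^*$ is polynomial and $K$-equivariant. Define the
$K_\RR$-invariant function
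\[
\Phi_\lambda(z)=\|v_\lambda(z)\|^2=\sum_f|f(z)|^2,
\]
where $f$ runs over any orthonormal basis of $S_\lambda$.

\begin{lemma}
The product $\Phi_\lambda\Phi_\mu$ is a linear combination, with strictly positive
coefficients, of the $\Phi_\nu$ for which $S_\nu\subseteq S_\lambda\cdot S_\mu$.
\end{lemma}

\begin{proof}
Let $M:S_\lambda\otimes S_\mu\to S$ be multiplication. The sum $\sum_u|(Mu)(z)|^2$
over an orthonormal basis of $S_\lambda\otimes S_\mu$ does not depend on the basis. A
product basis gives $\Phi_\lambda(z)\Phi_\mu(z)$. On the other hand,
$S_\lambda\otimes S_\mu$ is the orthogonal sum of $\ker M$ and one copy of each
$S_\nu\subseteq S_\lambda\cdot S_\mu$. By Schur's lemma, $M$ maps this copy onto
$S_\nu$ by a positive multiple of an isometry. A basis adapted to this decomposition
gives the result.
\end{proof}

\subsection{}\label{SS:jack}
Next we evaluate $\Phi_\lambda$ at the points $z_t$. We use the notation of
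\ref{SS:defjack} with $\alpha=2/m$.

\begin{prop}
The function $\Phi_\lambda(z_t)$ is a non-zero constant multiple of
$P^{(2/m)}_\lambda(t_1^2,\dots,t_r^2)$.
\end{prop}

\begin{proof}
Put $x_i=t_i^2$ and expand $v=v_\lambda(z_t)=\sum_\kappa t^\kappa w_\kappa$, where
$\kappa\in\ZZ_{\geq0}^r$ and $|\kappa|=|\lambda|$. By equivariance, $w_\kappa$ has
weight $\tilde\kappa$. Hence the $w_\kappa$ are orthogonal, and
\[
\Phi_\lambda(z_t)=F(x):=\sum_\kappa\|w_\kappa\|^2x^\kappa .
\]
By (b), $F$ is non-zero and symmetric. By (c), $S_\lambda^*$ has highest weight
$\tilde\lambda$, so if $w_\kappa\neq0$ then $\tilde\lambda-\tilde\kappa$ is a sum of
roots in $\Delta_c^+$. Pairing with $\gamma_1+\dots+\gamma_k$ and using (a), we get
$\kappa_1+\dots+\kappa_k\leq\lambda_1+\dots+\lambda_k$. Thus $F$ is a combination of
the $P_\kappa^{(2/m)}$ with $\kappa\leq\lambda$. By \eqref{E:strict}, it remains to
show that $LF=\eps_\lambda F$.

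Let $2\rho$ be the sum of $\Delta_c^+$, and let $H$ run over an orthonormal basis of
the real span of all the $H_\beta$. The Casimir element
\[
C=\sum_HH^2+H_{2\rho}+2\sum_{\beta\in\Delta_c^+}E_{-\beta}E_\beta
\]
of $\fk$ acts on $S_\lambda^*$ by $(\tilde\lambda,\tilde\lambda+2\rho)$. Its first two
terms together act on $w_\kappa$ by $(\tilde\kappa,\tilde\kappa+2\rho)$, which equals
$2\eps_\kappa+b|\kappa|$ by (a). Computing $\ip{Cv}v$ in these two ways, and using
$|\kappa|=|\lambda|$, we obtain
\begin{equation}\label{E:casimir}
\eps_\lambda F=\sum_\kappa\eps_\kappa\|w_\kappa\|^2x^\kappa
+\sum_{\beta\in\Delta_c^+}\|E_\beta v\|^2 .
\end{equation}

We now evaluate the last sum. Let $T$ be the differential of $v_\lambda$ at $z_t$.
Equivariance gives $E_\beta v=T[E_\beta,z_t]$. Since $\gamma_l$ is long,
$[E_\beta,e_l]=0$ whenever $(\beta,\gamma_l)\geq0$. So the roots over $0$ and over
$\frac12\gamma_i$ contribute nothing. For any $i\neq j$, let $A_{ij}$ be the sum of
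$\|E_\beta v\|^2$ over the $m$ roots $\beta\in\Delta_c$ lying over
$\frac12(\gamma_i-\gamma_j)$. For such a root, $[E_\beta,z_t]=t_j[E_\beta,e_j]$. Also
$[e_j^*,E_\beta]=0$, again because $\gamma_j$ is long, and therefore
\[
\|[e_j,E_\beta]\|^2=\ip{[e_j^*,[e_j,E_\beta]]}{E_\beta}=-(\beta,\gamma_j)=1 .
\]
The reflection in $\gamma_j$ sends $\beta$ to $\beta+\gamma_j$, and it maps our $m$
roots bijectively to the roots $\delta\in\Delta_n^+$ lying over
$\frac12(\gamma_i+\gamma_j)$. The sum $Q=\sum_\delta\|TE_\delta\|^2$ over the latter
is symmetric in $i$ and $j$, so
\[
A_{ij}=x_jQ,\qquad A_{ji}=x_iQ .
\]
On the other hand, each of our $m$ roots satisfies
$\|E_{-\beta}v\|^2-\|E_\beta v\|^2=\ip{H_\beta v}v=(D_i-D_j)F$, because
$(\tilde\kappa,\beta)=\kappa_i-\kappa_j$. Hence
\[
(x_i-x_j)Q=A_{ji}-A_{ij}=m(D_i-D_j)F .
\]
For distinct $x_1,\dots,x_r$, equation \eqref{E:casimir} now reads
\[
\eps_\lambda F=\sum_\kappa\eps_\kappa\|w_\kappa\|^2x^\kappa
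+m\sum_{i<j}\frac{x_j}{x_i-x_j}(D_i-D_j)F .
\]
The right side is $LF$, since $\frac{x_i+x_j}{x_i-x_j}=1+\frac{2x_j}{x_i-x_j}$.
\end{proof}

\subsection{}{\it Proof of Theorem~1.}
Evaluate the identity of Lemma~\ref{SS:product} at $z_t$. By
Proposition~\ref{SS:jack}, it expresses $P^{(2/m)}_\lambda P^{(2/m)}_\mu$ as a
combination, with non-zero coefficients, of the $P^{(2/m)}_\nu$ for which
$S_\nu\subseteq S_\lambda\cdot S_\mu$. The $P_\nu^{(2/m)}$ with $\nu\in\Lambda$ are
linearly independent, so \eqref{E:criterion} follows.

Now assume Stanley's conjecture. A polynomial with non-negative coefficients vanishes
at all positive numbers or at none, and $h_\lambda h_\mu h'_\nu>0$ for $\alpha>0$. So
$f^\nu_{\lambda\mu}(2/m)\neq0$ if and only if
$c^\nu_{\lambda\mu}=f^\nu_{\lambda\mu}(1)\neq0$. \hfill\qed

\section{Pfaffians, minors and Littlewood-Richardson coefficients}\label{S:unconditional}

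\subsection{}
In this section we prove Theorem~2. By \eqref{E:criterion}, Conjecture~B depends only
on the pair $(r,m)$, and it holds when $m=2$. It also holds when $r\leq2$. Indeed, the
case $r=1$ is trivial, and in two variables
$x_1x_2P^{(\alpha)}_\kappa=P^{(\alpha)}_{\kappa+(1,1)}$, so we may take $\mu=(k)$. By
Stanley's Pieri rule \cite[\S5 and Theorem~6.1]{Stanley}, for every $\alpha>0$ we have
$f^\nu_{\lambda,(k)}(\alpha)\neq0$ exactly when $\nu/\lambda$ is a horizontal
$k$-strip. This leaves the cases $m=4$, $m=1$ and $(r,m)=(3,8)$.

\subsection{}\label{SS:wick}
For $m=4$ we may take $G_\RR=SO^*(4r)$. Then $S=\Sym(\wedge^2W)$ with $W=\CC^{2r}$,
and $S_\lambda$ is the $GL(W)$-submodule of highest weight
$(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$. We extend the standard inner product
of $W$ to $\wedge^2W$ by determinants, and then to $S$ by permanents. It is invariant
under the unitary group, so distinct $S_\lambda$ are orthogonal.

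\begin{lemma}
Let $u_1,\dots,u_{2n}$ and $w_1,\dots,w_{2n}$ be lists of real vectors in $W$, each cut
into consecutive blocks of even length. Let $a(i)$ be the block of $u_i$ and $b(j)$ the
block of $w_j$. Put
\[
p=\prod_a\Pf(u_i\wedge u_k)_{i,k\in a},\qquad q=\prod_b\Pf(w_j\wedge w_l)_{j,l\in b}.
\]
If the $y_{ab}$ are independent standard real Gaussian variables, then
\[
\ip pq=\EE\,\det\big(y_{a(i)b(j)}\ip{u_i}{w_j}\big)_{1\leq i,j\leq2n}.
\]
\end{lemma}

\begin{proof}
Expand $p$ and $q$ as signed sums over the perfect matchings of $\{1,\dots,2n\}$ whose
pairs lie within blocks. The inner product of two terms is a signed sum over the
permutations $\sigma$ carrying the first matching to the second, with a factor $-1$
for each pair whose order is reversed. Permuting whole pairs is an even permutation, so
all the signs combine to $\sgn\sigma$. Thus
\[
\ip pq=\sum_\sigma\sgn(\sigma)\,n_\sigma\prod_i\ip{u_i}{w_{\sigma i}},
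\]
where $n_\sigma$ counts the matchings in which every pair $\{i,k\}$ has $a(i)=a(k)$ and
$b(\sigma i)=b(\sigma k)$. By Wick's formula for Gaussian moments,
$n_\sigma=\EE\prod_iy_{a(i)b(\sigma i)}$.
\end{proof}

\subsection{}\label{SS:skew}
{\bf Case $m=4$.}
Suppose that $S_\nu\subseteq S_\lambda\cdot S_\mu$. Then $S_\nu$ occurs in
$S_\lambda\otimes S_\mu$. The conjugate of the partition
$(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ is $2\lambda'$, and
Littlewood-Richardson coefficients are invariant under conjugation, so
$c^{2\nu'}_{2\lambda',2\mu'}\neq0$. The saturation theorem \cite{KT} states that a
non-zero coefficient stays non-zero when all three partitions are divided by a common
factor. Hence $c^\nu_{\lambda\mu}=c^{\nu'}_{\lambda'\mu'}\neq0$.

Conversely, suppose that $c^\nu_{\lambda\mu}\neq0$. Put $n=|\nu|$ and $U=\CC^r$, and
let $U_\lambda$ be the irreducible $GL(U)$-module of highest weight $\lambda$. Choose
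three real bases of $U$, one for each of $\lambda,\mu,\nu$. To each column of length
$k$ in one of these partitions, attach the block consisting of the first $k$ vectors
of its basis. The blocks of $\lambda$ and $\mu$ form a list $u_1,\dots,u_n$, and those
of $\nu$ form a list $w_1,\dots,w_n$. Consider the polynomial
\[
D(y)=\det\big(y_{a(i)b(j)}\ip{u_i}{w_j}\big)_{1\leq i,j\leq n}.
\]

We first show that $D\neq0$ for suitable bases. Let $\omega,\eta\in U^{\otimes n}$ be
obtained from $u_1\otimes\dots\otimes u_n$ and $w_1\otimes\dots\otimes w_n$ by
antisymmetrizing within blocks. As the bases vary, the $\omega$ span a copy of
$U_\lambda\otimes U_\mu$ and the $\eta$ span a copy of $U_\nu$. Since
$c^\nu_{\lambda\mu}\neq0$, some $GL(U)$-endomorphism of $U^{\otimes n}$ maps the first
space onto the second. By Schur-Weyl duality it is a combination of permutations, so
$\ip{\sigma\omega}\eta\neq0$ for some bases and some permutation $\sigma$. Two
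permutations contribute to the same monomial of $D$ exactly when they lie in the same
double coset for the two block-preserving subgroups. Therefore $\ip{\sigma\omega}\eta$
is a multiple of a coefficient of $D$, and $D\neq0$.

Now write $W=U\oplus U$, and replace each vector $u$ in both lists by the two vectors
$(u,0),(0,u)$. Apply Lemma~\ref{SS:wick} to the doubled lists. The polynomial $q$ is a
highest weight vector of weight $(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$ with respect to the
doubled third basis, so $q\in S_\nu$. Likewise $p$ is the product of an element of
$S_\lambda$ and an element of $S_\mu$. The matrix in the lemma is the Kronecker product
of the matrix defining $D$ with the $2\times2$ identity matrix. Since $D$ is real,
\[
\ip pq=\EE\,D(y)^2>0 .
\]
Thus $p$ has a non-zero component in $S_\nu$, and $S_\nu\subseteq S_\lambda\cdot S_\mu$.

\medskip\noindent
{\bf Case $m=1$.}
There is an automorphism of the algebra of symmetric functions sending each
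$P^{(2)}_\lambda$ to a non-zero multiple of $P^{(1/2)}_{\lambda'}$
\cite[Ch.~VI, (10.17)]{Macdonald}. So $f^\nu_{\lambda\mu}(2)\neq0$ if and only if
$f^{\nu'}_{\lambda'\mu'}(1/2)\neq0$. By \eqref{E:criterion} and the previous case,
applied in sufficiently large rank, this is equivalent to
$c^{\nu'}_{\lambda'\mu'}\neq0$, that is, to $c^\nu_{\lambda\mu}\neq0$.

\subsection{}
{\bf Case $(r,m)=(3,8)$.}
We treat $SU(3,3)$ and $E\,V\!I\!I$ together, and show that the constituents of
$S_\lambda\cdot S_\mu$ obey the same combinatorial rule in both. This suffices, since
Conjecture~B holds for $SU(3,3)$.

We use the standard matrix model \cite[Chs.~X, XI]{FK2}. Here $\fp^+$ is the
complexification of the space of Hermitian $3\times3$ matrices over the complex numbers
or the octonions, the $e_i$ are the diagonal matrix units, and $b=0$. For
$I\subseteq\{1,2,3\}$ let $N_I$ be the principal minor, with $N_\emptyset=1$. It has
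weight $-\sum_{i\in I}\gamma_i$, and $\partial N_I/\partial z_{ii}=N_{I\setminus\{i\}}$
for $i\in I$. A lowest weight vector of $S_\lambda$ is
\[
N^\lambda=N_1^{\lambda_1-\lambda_2}N_{12}^{\lambda_2-\lambda_3}N_{123}^{\lambda_3}.
\]
The maps $z\mapsto gzg^{T}$ with $g\in SO(3)$ come from $K_\RR$, and they include all
permutations of the indices. We use the Fischer inner product on $S$. It is
$K_\RR$-invariant, and multiplication by $z_{ii}$ is adjoint to
$\partial/\partial z_{ii}$. The Casimir element $C$ acts on $S_\kappa$ by
$\chi_\kappa:=2\eps_\kappa$.

For a list $\cI=(I_1,\dots,I_s)$ of subsets, put $N_\cI=\prod N_{I_a}$. Its
\emph{shape} is the partition $\kappa$ with column lengths $|I_a|$. Comparing weights
as in \ref{SS:jack}, we see that $N_\cI\in\sum_{\tau\leq\kappa}S_\tau$. An
\emph{uncrossing} of $\cI$ replaces two members $I,J$, neither of which contains the
other, by $I\cap J$ and $I\cup J$. It strictly lowers the shape. We assert that
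\begin{equation}\label{E:uncross}
(\chi_\kappa-C)N_\cI=\sum_{\cI'}d_{\cI'}N_{\cI'}\qquad\text{with all }d_{\cI'}>0,
\end{equation}
where $\cI'$ runs over the uncrossings of $\cI$.

First let $\cI=(I,J)$. If the two sets are nested, then $N_IN_J$ is obtained from
$N^\kappa$ by permuting indices, and both sides vanish. Otherwise the shape $\tau$ of
$(I\cap J,I\cup J)$ is the only element of $\Lambda$ below $\kappa$. The
$S_\tau$-component of $N_IN_J$ has the same weight as the extremal weight vector
$N_{I\cap J}N_{I\cup J}$, and so is a multiple of it. The multiple is positive, since
up to permutation the only cases are
\begin{gather*}
\ip{N_1N_2}{N_{12}}=\|N_2\|^2,\qquad \ip{N_1N_{23}}{N_{123}}=\|N_{23}\|^2,\\
\ip{N_{12}N_{23}}{N_2N_{123}}=\ip{N_1N_{23}+N_{12}N_3}{N_{123}}=2\|N_{23}\|^2 .
\end{gather*}
As $\chi_\kappa>\chi_\tau$ by \eqref{E:strict}, this proves \eqref{E:uncross} for pairs.
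For a general list, let $\kappa(a,a')$ be the shape of $(I_a,I_{a'})$. Now $C$ is a
second order differential operator, $\chi_\kappa$ is a quadratic polynomial in $\kappa$,
and neither has a constant term. The Leibniz rule therefore gives
\[
(\chi_\kappa-C)N_\cI=\sum_{a<a'}\Big((\chi_{\kappa(a,a')}-C)(N_{I_a}N_{I_{a'}})\Big)
\prod_{l\neq a,a'}N_{I_l},
\]
and \eqref{E:uncross} follows.

Fix $\nu\in\Lambda$, and let $\pi:S\to S_\nu$ be the projection. Fix also $g\in SO(3)$
with no zero entry, and write $f^g(z)=f(gzg^T)$.

\begin{claim}
If some sequence of uncrossings, possibly empty, leads from $\cI$ to a list of shape
$\nu$, then $\ip{\pi N_\cI}{(N^\nu)^g}>0$. Otherwise $\pi N_\cI=0$.
\end{claim}

\noindent{\it Proof of the claim.}
We use induction on the shape $\kappa$ of $\cI$. If $\kappa\not\geq\nu$, there is no
such sequence and $\pi N_\cI=0$. If $\kappa>\nu$, then \eqref{E:uncross} gives
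$(\chi_\kappa-\chi_\nu)\pi N_\cI=\sum d_{\cI'}\pi N_{\cI'}$ with
$\chi_\kappa>\chi_\nu$, and the induction hypothesis applies.

Let $\kappa=\nu$, and put $J_a=\{1,\dots,|I_a|\}$. The adjoint of the multiplication map
$\bigotimes_aS_{(1^{|I_a|})}\to S$ sends $N^\nu$ into the one-dimensional lowest weight
space, and hence to a positive multiple of $\bigotimes_aN_{J_a}$. By equivariance,
$\ip{N_\cI}{(N^\nu)^g}$ is a positive multiple of $\prod_a\ip{N_{I_a}}{N_{J_a}^g}$. Each
factor is positive. Indeed, $\ip{N_i}{N_1^g}=g_{1i}^2$ and $N_{123}^g=N_{123}$. Finally,
$N_{12}^g$ is the derivative of $N_{123}$ in the direction $g^Te_3g$, so it equals
$g_{31}^2N_{23}+g_{32}^2N_{13}+g_{33}^2N_{12}$ plus terms of other weights. This proves
the claim.

\medskip
Let $\check N^\mu$ be obtained from $N^\mu$ by exchanging the indices $1$ and $3$. Its
weight is extremal, and it is dominant by (a) because $b=0$. So $\check N^\mu$ is a
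highest weight vector of $S_\mu$. The tensor product of a lowest and a highest weight
vector generates $S_\lambda\otimes S_\mu$, so $S_\nu\subseteq S_\lambda\cdot S_\mu$ if
and only if $\pi(N^\lambda\check N^\mu)\neq0$. Now $N^\lambda\check N^\mu=N_\cI$ for a
list $\cI$ that depends only on $\lambda$ and $\mu$. By the claim, the condition is that
$\cI$ can be uncrossed to shape $\nu$, and this is the same for $SU(3,3)$ and for
$E\,V\!I\!I$. The proof of Theorem~2 is complete. \hfill\qed

\begin{thebibliography}{99}

\bibitem{Aronszajn} N. Aronszajn, \emph{Theory of reproducing kernels},
Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BG} P. Bravi and J. Gandini, \emph{On the multiplication of spherical
functions of reductive spherical pairs of type A}, arXiv:2106.04893.

\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and
saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc.
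\textbf{13} (2000), 467--479.

\bibitem{FK1} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing
kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{FK2} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones},
Oxford University Press, 1994.

\bibitem{GH} W. Graham and M. Hunziker, \emph{Multiplication of polynomials on
Hermitian symmetric spaces and Littlewood-Richardson coefficients},
Canad. J. Math. \textbf{61} (2009), 351--372; arXiv:math/0605691.

\bibitem{Gurvits} L. Gurvits, \emph{Classical complexity and quantum entanglement},
J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem{Helgason} S. Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{James} A. T. James, \emph{Calculation of zonal polynomial coefficients by
use of the Laplace-Beltrami operator}, Ann. Math. Statist. \textbf{39} (1968),
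1711--1718.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor
products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12}
(1999), 1055--1090.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Moore} C. C. Moore, \emph{Compactifications of symmetric spaces II: The
Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem{Ruitenburg} G. C. M. Ruitenburg, \emph{Invariant ideals of polynomial
algebras with multiplicity free group action}, Compositio Math. \textbf{71} (1989),
181--227.

\bibitem{Safonkin} N. Safonkin, \emph{Remarks on Stanley's conjecture for Macdonald
polynomials}, arXiv:2612.37640.

\bibitem{Schmid} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf
hermitesch symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

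\bibitem{Stanley} R. P. Stanley, \emph{Some combinatorial properties of Jack
symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
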